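\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{Multicolor Ramsey numbers via two extremal choices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fix integers $s_1,\ldots,s_k\ge3$ and put $S=\sum_{i=1}^k(s_i-2)$. He and
Wigderson proved that
\[
\Omega\Big(\frac{t^{S+1}}{\log^{2S}t}\Big)\le r(s_1,\ldots,s_k,t)\le
O\Big(\frac{t^{S+1}}{\log^{S}t}\Big),
\]
where the lower bound assumes that there are weakly optimal $K_{s_i}$-free
pseudorandom graphs. We give a short, self-contained proof in which each bound
comes from choosing one extremal set. For the lower bound, this choice and a
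single union bound replace the counting of independent sets, the rescaling of
the graphs, and their random overlay. For the upper bound, it replaces the
induction on $S$, and an elementary lemma then gives the explicit estimate
$\lceil t(4kt/\log t)^S\rceil$ for all $t\ge55$.
\end{abstract}

\section{Introduction}

The Ramsey number $r(s_1,\ldots,s_k)$ is the least $N$ for which every coloring
of the edges of $K_N$ with colors $1,\ldots,k$ contains, for some $i$, a copy of
$K_{s_i}$ in color $i$. We consider the regime in which one clique size, called
$t$, grows and the others stay fixed. All graphs are simple and all logarithms
are natural.

For two colors, Ajtai, Koml\'os, and Szemer\'edi~\cite{AjKoSz} sharpened the
bound of Erd\H{o}s and Szekeres~\cite{ErSz} to
\[
r(s,t)=O\Big(\frac{t^{s-1}}{\log^{s-2}t}\Big),
\]
and Kim~\cite{Kim} showed that this is the right order when $s=3$. One route to
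lower bounds for larger $s$ goes through \emph{$(n,d,\lambda)$-graphs}. These are
the $n$-vertex graphs, regular of degree $d\ge1$, whose adjacency eigenvalues
after the largest all lie in $[-\lambda,\lambda]$.

\begin{definition}[\cite{HeWi}]\label{def:weak}
Fix $s\ge3$ and $\alpha>0$. A family of $K_s$-free $(n,d,\lambda)$-graphs is
\emph{weakly optimal with parameter $\alpha$} if $d=\Theta(n^{1-\alpha})$ and
$\lambda=\Theta(n^{1-(s-1)\alpha})$ as $n\to\infty$. It is \emph{optimal} when
$\alpha=\frac1{2s-3}$.
\end{definition}

We say that such graphs exist \emph{for all $n$} if one family has a member of
every sufficiently large order. For each pair $(s,\alpha)$ admitting such a
family we fix one, so that the constants in Definition~\ref{def:weak} are
functions of $s$ and $\alpha$. Mubayi and Verstra\"ete found that optimal
families would nearly match the upper bound above.

\begin{theorem}[Mubayi and Verstra\"ete \cite{MuVe}]\label{thm:MV}
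Fix $s\ge3$, and suppose that there are optimal $K_s$-free
$(n,d,\lambda)$-graphs for all $n$. Then $r(s,t)=\Omega(t^{s-1}/\log^{2s-4}t)$.
\end{theorem}

Their argument builds on work of Alon and R\"odl, who used the triangle-free
graphs of Alon~\cite{Al} to handle any number of triangles. We quote the result
in the form given in~\cite{HeWi}.

\begin{theorem}[Alon and R\"odl \cite{AlRo}]\label{thm:AR}
For fixed $k\ge1$ and $s_1=\cdots=s_k=3$, the number $r(s_1,\ldots,s_k,t)$ is
$\Omega(t^{k+1}/\log^{2k}t)$ and $O(t^{k+1}/\log^kt)$.
\end{theorem}

Both results have since been strengthened by more involved arguments. The
hypothesis of Theorem~\ref{thm:MV} was removed by Mattheus and
Verstra\"ete~\cite{MaVe} for $s=4$ and by Brada\v{c}~\cite{Br} for all $s$.
Andrades, Campos, and Morris~\cite{AnCaMo} showed that the upper bound in
Theorem~\ref{thm:AR} is tight. Our purpose is to give a simpler proof of the
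following theorem, which allows arbitrary clique sizes.

\begin{theorem}[He and Wigderson \cite{HeWi}]\label{thm:main}
Let $s_1,\ldots,s_k\ge3$ and $S=\sum_{i=1}^k(s_i-2)$. Suppose that, for every
$i$, there are weakly optimal $K_{s_i}$-free $(n,d,\lambda)$-graphs for all $n$,
with parameter $\alpha_i$. Then
\[
\Omega\Big(\frac{t^{S+1}}{\log^{2S}t}\Big)\le r(s_1,\ldots,s_k,t)\le
O\Big(\frac{t^{S+1}}{\log^{S}t}\Big),
\]
with constants depending only on $S$ and $\alpha_1,\ldots,\alpha_k$.
\end{theorem}

The proof of the lower bound in~\cite{HeWi} has three stages. It counts
independent tuples one vertex at a time, transfers the count to random blowups,
and overlays the blowups using random permutations. We avoid counting independent
sets, and use the following covering statement instead.

\begin{lemma}\label{lem:cover}
Every $(n,d,\lambda)$-graph has a family of at most $\exp(4n\log^2n/d)$ vertex
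sets, called \emph{containers}, such that each container has at most
$2\lambda n/d$ vertices and each independent set lies in a container.
\end{lemma}

Containers go back to Kleitman and Winston~\cite{KlWi} and
Sapozhenko~\cite{Sa}, and the container method is used to count independent sets
in~\cite{Br,MaVe}. The containers here are the sets of low-degree vertices that
occur in the counting argument of Alon and R\"odl~\cite{AlRo}, and the estimate
for their size is theirs. We find the container of an independent set by
minimizing one quantity over its subsets. Related devices appear in the short
proofs of container theorems by Campos and Samotij~\cite{CaSa} and Nenadov and
Pham~\cite{NePh}.

The upper bound in~\cite{HeWi} extends an argument from~\cite{AlRo} that
incorporates an observation of Sudakov. It is an induction on $S$, which takes
its base case from~\cite{AjKoSz} and applies a theorem of Alon, Krivelevich, and
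Sudakov~\cite{AlKrSu} at every step. The recent account of the triangle case
in~\cite{AnCaMo} follows the same plan. We instead maximize one quantity over all
vertex sets, and run Shearer's averaging argument~\cite{Sh} once inside the
maximizer. The classification of triangles by their colors is retained
from~\cite{HeWi}, and we count them edge by edge as in~\cite{AnCaMo}.

Section~\ref{sec:proof} derives the lower bound from Lemma~\ref{lem:cover}.
Appendix~\ref{apx:cover} proves that lemma, and Appendix~\ref{apx:upper} proves
the upper bound. None of the results cited above is assumed.

\section{The Proof}\label{sec:proof}

We take the vertices of our coloring to be random points in the product of the
given graphs. Each coordinate is then a random blowup in the sense
of~\cite{HeWi}; see also~\cite{Wi} for colorings defined by independent random
maps. A clique in the last color must lie in a product of containers, so we only
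have to check that no such product receives $t$ points.

\begin{lemma}\label{lem:product}
For $1\le i\le k$, let $G_i$ be a $K_{s_i}$-free $(n_i,d_i,\lambda_i)$-graph. If
$t\ge\sum_{i=1}^k4n_i\log^2n_i/d_i$, then
\[
r(s_1,\ldots,s_k,t)>\frac t8\prod_{i=1}^k\frac{d_i}{2\lambda_i}.
\]
\end{lemma}

\begin{proof}
Put $\mu=\prod_i(2\lambda_i/d_i)$ and $N=\lfloor t/(8\mu)\rfloor$. Choose
$x_1,\ldots,x_N$ independently and uniformly from
$V(G_1)\times\cdots\times V(G_k)$. Color the edge $ab$ of $K_N$ with the least
$i$ for which the $i$th coordinates of $x_a$ and $x_b$ are adjacent in $G_i$, and
with $k+1$ if there is no such $i$. A clique of color $i\le k$ projects to a
clique of the same size in $G_i$, so it has fewer than $s_i$ vertices.

Call $C_1\times\cdots\times C_k$ a \emph{box} if each $C_i$ is a container of
$G_i$ from Lemma~\ref{lem:cover}. There are at most $e^t$ boxes, and each
contains $x_a$ with probability at most $\mu$. A clique of color $k+1$ projects
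to an independent set in every $G_i$, so all its points lie in one box. Hence a
$K_t$ of color $k+1$ appears with probability at most
\[
e^t\binom Nt\mu^t\le\Big(\frac{e^2N\mu}{t}\Big)^t\le\Big(\frac{e^2}8\Big)^t<1,
\]
and $r(s_1,\ldots,s_k,t)\ge N+1$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Let $q=ct/\log^2t$ for a constant $c\in(0,1)$. For large $t$, let $G_i$ be a
member of the $i$th family with $n_i=\lceil q^{1/\alpha_i}\rceil$ vertices. By
Definition~\ref{def:weak},
\[
\frac{n_i}{d_i}=\Theta(q),\qquad \frac{d_i}{\lambda_i}=\Theta(q^{s_i-2}),\qquad
\log n_i=O(\log t),
\]
with constants independent of $c$. The sum in Lemma~\ref{lem:product} is thus
$O(ct)$, and we fix $c$ small enough to make it at most $t$. The lemma gives
$r(s_1,\ldots,s_k,t)=\Omega(tq^S)=\Omega(t^{S+1}/\log^{2S}t)$.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{lem:cover}}\label{apx:cover}

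Write $\Gamma(v)$ for the neighborhood of a vertex $v$, and $A$ for the adjacency
matrix.

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
Put $\delta=d/(2n)$. For a vertex set $J$, let $U(J)$ consist of all vertices with
no neighbor in $J$, and let
\[
C(J)=\{v\in U(J):|\Gamma(v)\cap U(J)|\le\delta|U(J)|\}.
\]
The containers are the sets $C(J)$ with $|J|\le\delta^{-1}\log n$. As
$n+1\le n^2$, their number is at most
$(n+1)^{\delta^{-1}\log n}\le\exp(4n\log^2n/d)$.

To bound their size, write $U=U(J)$ and $C=C(J)$. The vector
$z=\mathbf 1_U-\frac{|U|}{n}\mathbf 1$ is orthogonal to $\mathbf 1$ and has
$\|z\|^2\le|U|$, so
\[
|C|(\delta|U|)^2\le\sum_v\big(|\Gamma(v)\cap U|-2\delta|U|\big)^2
=\|Az\|^2\le\lambda^2|U|.
\]
Since $C\subseteq U$, we get $|C|\le\sqrt{|C||U|}\le\lambda/\delta=2\lambda n/d$.

Now let $I$ be a nonempty independent set, and choose $J\subseteq I$ to minimize
\[
|U(J)|\,(1-\delta)^{-|J|}.
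\]
Independence gives $I\subseteq U(J)$. Comparing $J$ with the empty set shows that
$1\le|U(J)|\le(1-\delta)^{|J|}n$, so $|J|\le\delta^{-1}\log n$. Comparing $J$ with
$J\cup\{v\}$ shows that $|U(J)\setminus\Gamma(v)|\ge(1-\delta)|U(J)|$ for every
$v\in I$, so $I\subseteq C(J)$.
\end{proof}

\section{The upper bound in Theorem~\ref{thm:main}}\label{apx:upper}

We first bound the independence number $\alpha(H)$ of a graph $H$ with few
triangles. Estimates of this kind originate in~\cite{AjKoSz}. The proof below is
that of Shearer~\cite{Sh} with an extra term for triangles; Li, Rousseau, and
Zang~\cite{LiRoZa} gave a related extension.

\begin{lemma}\label{lem:shearer}
Let $m\ge1$ and $D>0$, and let $H$ be an $n$-vertex graph of average degree at
most $D$. If every induced subgraph of $H$ has at most $m$ times as many
triangles as edges, then
\[
\alpha(H)\ge\frac n{2D}\log\Big(1+\frac D{5m}\Big).
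\]
\end{lemma}

\begin{proof}
The function $f(x)=\frac12\int_0^1(5m+xy)^{-1}\,dy$ is decreasing and convex on
$[0,\infty)$, and $xf(x)=\frac12\log(1+\frac x{5m})$. Differentiating gives
$f+xf'=\frac1{2(5m+x)}$, whence
\begin{equation}\label{eq:f}
x(f+xf')\le\frac12\qquad\text{and}\qquad -xf'\le f\le\frac1{10m}.
\end{equation}
It is enough to show that $\alpha(H)\ge nf(d)$, where $d$ is the average degree
of $H$. We use induction on $n$, taking $d=0$ in the trivial case $n=0$.

Delete a uniformly random vertex $v$ together with its neighbors, leaving a graph
with $n'$ vertices and average degree $d'$. The number of edges lost is
$\sum_{u\in\Gamma(v)}\deg u$ minus the number of triangles at $v$. The first
quantity has mean $\frac1n\sum_u(\deg u)^2\ge d^2$, and the second has mean at
most $3md/2$. Thus $\E[n']=n-d-1$ and $\E[n'd']\le nd-2d^2+3md$, so
\[
\E[n'(d'-d)]\le(3m+1)d-d^2\le4md-d^2.
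\]
We may add $v$ to any independent set of the remaining graph. Also
$f(d')\ge f(d)+(d'-d)f'(d)$ by convexity, and $f'(d)\le0$. Therefore
\begin{align*}
\alpha(H)&\ge1+\E[n'f(d')]\\
&\ge1+(n-d-1)f(d)+(4md-d^2)f'(d)\\
&=nf(d)+1-d\big(f(d)+df'(d)\big)-\big(f(d)-4mdf'(d)\big)\\
&\ge nf(d)+1-\frac12-\frac{4m+1}{10m}\ \ge\ nf(d),
\end{align*}
where the last line uses~\eqref{eq:f} and $m\ge1$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Let $t\ge55$, and put $\delta=\frac{\log t}{4t}$ and $p=\delta/k$, so that
$\delta t\ge1$. Since $k\le S$, it suffices to prove that
\[
r(s_1,\ldots,s_k,t)\le\lceil tp^{-S}\rceil
=\Big\lceil t\Big(\frac{4kt}{\log t}\Big)^S\Big\rceil.
\]
Consider a $(k+1)$-coloring of $K_N$, with $N\ge tp^{-S}$, that has no $K_{s_i}$
of color $i$ for any $i\le k$. We will find a $K_t$ of color $k+1$.

For a nonempty vertex set $W$, let $\omega_i(W)\ge1$ be the largest order of a
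clique of color $i$ in $W$, and let $\sigma(W)=\sum_{i=1}^k(\omega_i(W)-1)$. Then
$0\le\sigma(W)\le S$. Choose a nonempty set $U$ to maximize
\[
|U|\,p^{\sigma(U)}.
\]
Let $n=|U|$, and let $H$ be the graph on $U$ formed by the first $k$ colors.
Comparing $U$ with the whole vertex set gives $np^{\sigma(U)}\ge Np^S\ge t$. If
$\sigma(U)=0$, then $H$ has no edges and we are done. Otherwise $pn\ge t$, and so
$\delta^2n\ge\delta pn\ge1$. The choice of $U$ also gives
\begin{equation}\label{eq:drop}
|W|\le p^{\sigma(U)-\sigma(W)}\,n\qquad\text{for every nonempty }W\subseteq U.
\end{equation}

For $u\in U$ and $i\le k$, let $\Gamma_i(u)$ be the set of vertices of $U$ joined
to $u$ in color $i$. A clique of color $i$ in $\Gamma_i(u)$ can be extended by
$u$, so passing from $U$ to $\Gamma_i(u)$ lowers $\omega_i$. Hence
$|\Gamma_i(u)|\le pn$ by~\eqref{eq:drop}, and every degree in $H$ is at most
$kpn=\delta n$. In the same way, for an edge $uv$ of $H$,
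\begin{equation}\label{eq:codeg}
|\Gamma_i(u)\cap\Gamma_j(v)|\le p^2n
\qquad\text{if $i\ne j$, or if $i=j$ is the color of $uv$.}
\end{equation}
Indeed, in the first case both $\omega_i$ and $\omega_j$ drop, and in the second
$\omega_i$ drops by at least two.

Every triangle of $H$ can be labeled $uvw$ so that $w$ lies in one of the sets
in~\eqref{eq:codeg}. Any labeling works for a monochromatic triangle, and
otherwise we let $w$ be a vertex where two colors meet. Each edge $uv$ gives at
most $k^2$ such sets, so every induced subgraph of $H$ has at most
$k^2p^2n=\delta^2n$ times as many triangles as edges. Lemma~\ref{lem:shearer},
with $D=\delta n$ and $m=\delta^2n$, now gives
\[
\alpha(H)\ge\frac1{2\delta}\log\Big(1+\frac1{5\delta}\Big)
=\frac{2t}{\log t}\log\Big(1+\frac{4t}{5\log t}\Big)\ge t,
\]
because $5\log t\le4\sqrt t$. Any $t$ independent vertices of $H$ span the
required $K_t$ of color $k+1$.
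\end{proof}

\end{document}
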